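\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ze}{\zeta}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\co}{conv}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Sendov's conjecture for higher derivatives]
{Generalized derivatives and Sendov's conjecture for derivatives of
higher order}
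\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Sendov's conjecture for derivatives of every order $k\ge 2$, in
its convex hull form: if a polynomial of degree $n>k$ has all its zeros in
the closed unit disk, then each point of the convex hull of the zeros is
within distance $2k/(k+1)$ of a zero of the $k$-th derivative. We find all
cases of equality. The result follows from a theorem on the equilibrium
points of one charge of size $k$ and any number of unit charges. We also
show that the optimal radius for given $n$ and $k$ tends to $1$ if and only
if $k/n\to 0$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The {\em deviation} of a compact set $A\subset\bC$ from a compact set
$B\subset\bC$ is the number
$$\delta(A,B)=\max_{\xi\in A}\dist(\xi,B).$$
Write $\calZ(P)$ for the zeros of a polynomial $P$ and $\cD$ for the closed
unit disk. For $1\le k<n$ put
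\begin{equation}\label{def-r}
r_0(n,k)=\sup_P\delta\big(\calZ(P),\calZ(P^{(k)})\big),\quad
r(n,k)=\sup_P\delta\big(\co\calZ(P),\calZ(P^{(k)})\big),
\end{equation}
where $P$ runs through the polynomials of degree $n$ with
$\calZ(P)\subset\cD$. The example $z^n-1$ and the Gauss-Lucas theorem give
$1\le r_0(n,k)\le r(n,k)\le 2$. {\em Sendov's conjecture} is the statement
$r_0(n,1)=1$, and {\em Schmeisser's conjecture}~\cite{Sch} is the stronger
statement $r(n,1)=1$.

Both were open for decades. Brown and Xiang~\cite{BX} proved Sendov's
conjecture for $n\le 8$ and Tao~\cite{T1} proved it for all sufficiently
large $n$. A computer-assisted proof for every degree was found by
Mazur~\cite{Ma} in 2026; see also the accounts of Tao~\cite{T2} and
Borrego-Morell~\cite{BM}. Several strengthenings soon followed.
Zhang~\cite{Z1} proved the quadratic Tang-Zhang inequality, Zhang~\cite{Z2}
and Bouthat and Fallat~\cite{BF} proved Borcea's $2$-variance conjecture,
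and Zhang~\cite{Z3} proved Schmeisser's conjecture. All these theorems
concern the first derivative.

Sendov~\cite{S1,S2} placed his question in a wider framework that includes
higher derivatives and convex hulls. For $k\ge 2$ the radius $1$ is too
small. Indeed, the only zero of the $k$-th derivative of $(z-1)(z+1)^k$ lies
at distance
$$R_k:=\frac{2k}{k+1}$$
from the zero $1$. Sendov conjectured that the radius $R_k$ suffices in every
degree. We consider this {\em conjecture for higher derivatives} in the
stronger of the two forms suggested by~\eqref{def-r}, namely
\begin{equation}\label{conj}
r(n,k)\le R_k\quad\text{for all }n>k.
\end{equation}
The case $n=k+1$ is elementary, and a theorem of Meir and Sharma~\cite{MS}
gives the required bound at zeros of modulus one. We know of no earlier
proof, for any $k\ge 2$, that $r_0(n,k)\le R_k$ in all degrees. Iterating the
theorems for the first derivative gives only the radius $k$, which is no
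better than the trivial bound.

Here we prove~\eqref{conj} for every $k\ge 2$ and show that the above example
is essentially the only extremal one (Theorem~\ref{t-main}). The case $k=1$,
which is Zhang's theorem, is neither used nor reproved. We also estimate
$r(n,k)$ from both sides (Theorem~\ref{t-deg}) and deduce that $r(n,k)\to 1$
exactly when $k/n\to0$.

Our starting point is the idea behind Borcea's majorization theorems for
higher Lam\'e operators~\cite{B2}. He divides
$Q_2G^{(k)}+Q_1G^{(k-1)}$ by $Q_2G^{(k-1)}$ and recognizes the quotient as
the field of a system of positive charges, placed at the zeros of $Q_2$ and
of $G^{(k-1)}$. The latter zeros are in turn dominated by those of $G$ in the
Choquet order. Now if $P=(z-a)G$ then
\begin{equation}\label{lame}
P^{(k)}=(z-a)G^{(k)}+kG^{(k-1)}.
\end{equation}
This is an expression of Borcea's type with a single singular point, which
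carries the charge $k$. A problem of order $k$ thus becomes a first order
problem with one heavy charge, and we solve that problem in
Theorem~\ref{t-charge}.

The solution uses three further ideas from the literature. The comparison of
a polynomial at $a$ and at $1/\bar a$ through an integral over its critical
points is the polar inequality of Mazur and Tao~\cite{Ma,T2}. The use of
Grace's theorem in large degrees goes back to Bojanov, Rahman and
Szynal~\cite{BRS}. The computation at a zero of modulus one is that
of~\cite{MS}. What we add is a moment inequality for the beta distribution
(Lemma~\ref{l-beta}) and two evaluation points which take over the role
played by the origin in those papers. One of them is adapted to the given
point of the convex hull, and the other is a weighted barycenter of the
equilibrium points. The numerical estimates that occur can all be checked on
a pocket calculator.

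The known results that we need are collected in \S\ref{s2}. Our theorems and
their proofs occupy \S\ref{s3}, and \S\ref{s4} contains a complement and some
open questions.

\section{Generalized Derivatives and the Choquet Order}\label{s2}

\begin{definition}
Let $m\ge 2$, $z_1,\ldots,z_m\in\bC$ and $\tau_1,\ldots,\tau_m>0$ with
$\sum_i\tau_i=1$. The function $\sum_i\tau_i/(z-z_i)$ is called a
{\em generalized derivative} in the sense of Sz.-Nagy. Its {\em equilibrium
points} are the $m-1$ zeros of the polynomial
$\sum_i\tau_i\prod_{l\ne i}(z-z_l)$.
\end{definition}

One measure is dominated by another in the {\em Choquet order} if it gives a
smaller or equal integral to every convex function. The following domination
is \cite[Theorem 2]{B1}; see also \cite[Lemma 1]{B2}.

\begin{theorem}[Borcea]\label{t-B}
The equilibrium points $w_1,\ldots,w_{m-1}$ satisfy
$$\sum_{j=1}^{m-1}f(w_j)\le\sum_{i=1}^{m}(1-\tau_i)f(z_i)$$
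for every convex function $f:\bC\to\bR$.
\end{theorem}

\begin{remark}\label{r-GL}
We shall need only the test function $f=\dist(\cdot,\cD)$, which gives the
classical Gauss-Lucas property: if the charges lie in $\cD$, then so do the
equilibrium points. We also note that if $F$ is a non-constant polynomial
with $\calZ(F)\subset\cD$, $|y|=1$ and $F(y)\ne0$, then
$\Re\,(yF'(y)/F(y))\ge\frac12\deg F$. Hence every zero of $F'$ on the unit
circle is a zero of $F$.
\end{remark}

Our second tool is the coincidence theorem; see \cite[\S 3.4]{RS}.

\begin{theorem}[Grace-Walsh-Szeg\H{o}]\label{t-GWS}
Let $\Psi(\ze_1,\ldots,\ze_N)$ be a symmetric polynomial of degree at most
one in each variable. If $\ze_1,\ldots,\ze_N$ lie in a closed disk, then that
disk contains a point $\ze$ with
$\Psi(\ze_1,\ldots,\ze_N)=\Psi(\ze,\ldots,\ze)$.
\end{theorem}

\section{Main Results and Proofs}\label{s3}

Throughout, $k$ and $N$ are positive integers and $n=N+k$.

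\subsection{Derivatives of higher order}

Our main result is the following.

\begin{theorem}\label{t-main}
Let $n>k\ge 2$ and let $P$ be a polynomial of degree $n$ with
$\calZ(P)\subset\cD$. Then
$$\dist\big(\xi,\calZ(P^{(k)})\big)\le\frac{2k}{k+1}
\quad\text{for every }\xi\in\co\calZ(P).$$
Equality holds if and only if $|\xi|=1$ and $P$ is a constant multiple of
$(z-\xi)(z+\xi)^k$.
\end{theorem}

\subsection{One heavy charge}\label{ss32}

Let $a,y_1,\ldots,y_N\in\cD$ and define monic polynomials $H$ and $W$ of
degree $N$ by
\begin{equation}\label{HW}
H(z)=\prod_{j=1}^N(z-y_j),\qquad nW(z)=(z-a)H'(z)+kH(z).
\end{equation}
Thus
\begin{equation}\label{field}
\frac{nW(z)}{(z-a)H(z)}=\frac{k}{z-a}+\sum_{j=1}^N\frac1{z-y_j},
\end{equation}
and the zeros $w_1,\ldots,w_N$ of $W$ are the equilibrium points of a
generalized derivative. They lie in $\cD$ by Remark~\ref{r-GL}. Let
$$\Delta(a)=\big\{\xi\in\bC:\Re\big(\bar\xi(a-\xi)\big)\ge0\big\}$$
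be the closed disk with diameter $[0,a]$.

\begin{theorem}\label{t-charge}
If $k\ge2$ and $\xi\in\Delta(a)$ then $\min_j|\xi-w_j|\le R_k$. The
inequality is strict unless $\xi=a$ and $|a|=|y_1|=\cdots=|y_N|=1$.
\end{theorem}

Since $((z-a)^kH)'=n(z-a)^{k-1}W$, we obtain a statement about multiple
zeros, at which the original conjecture of Sendov holds trivially.

\begin{corollary}
Let $P$ have degree $n>k\ge2$ and $\calZ(P)\subset\cD$. If $a$ is a zero of
$P$ of multiplicity exactly $k$, then $P'$ has a zero $w$ with
$0<|w-a|\le R_k$.
\end{corollary}

\subsection{Dependence on the degree}

When $n$ is large compared with $k$, the radius $R_k$ can be reduced almost
to $1$.

\begin{theorem}\label{t-deg}
For $n>k\ge2$ one has
$$1+\frac{k-1}{4n}\le r_0(n,k)\le r(n,k)\le
\left[2^{k+1}\binom nk\right]^{1/(n-k)}.$$
\end{theorem}

As $\binom nk\le(en/k)^k$, this has the following consequence.

\begin{corollary}
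Let $2\le k_n<n$. Then $r(n,k_n)\to1$ as $n\to\infty$ if and only if
$k_n/n\to0$. The same is true of $r_0(n,k_n)$.
\end{corollary}

\subsection{Proofs}

We begin with two lemmas. The first uses the notation of \S\ref{ss32} and the
identity
\begin{equation}\label{mob}
|1-\bar bw|^2=|b-w|^2+(1-|b|^2)(1-|w|^2).
\end{equation}

\begin{lemma}\label{l-growth}
For every $b\in\cD$ one has
$$|1-\bar ba|\,|H(b)|\le(1+|b|)\prod_{j=1}^N|1-\bar bw_j|.$$
\end{lemma}

\begin{proof}
By continuity we may assume $0<|b|<1$. At $z=1/\bar b$,
equation~\eqref{field} reads
$$n\prod_{j=1}^N\frac{1-\bar bw_j}{1-\bar by_j}
=(1-\bar ba)\bigg(\frac k{1-\bar ba}+\sum_{j=1}^N\frac1{1-\bar by_j}\bigg).$$
The last factor has real part at least $n/(1+|b|)$. It remains to note that
$|b-y_j|\le|1-\bar by_j|$ by~\eqref{mob}.
\end{proof}

For real $\al,\be$ put
$$\|(\al,\be)\|_N=\bigg(k\int_0^1t^{k-1}|(1-t)\al+t\be|^N\,dt\bigg)^{1/N}.$$
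This is a norm on $\bR^2$ with $\|(1,1)\|_N=1$. It is non-decreasing in $N$,
and it is non-decreasing in $\al$ and in $\be$ on the positive quadrant.

\begin{lemma}\label{l-beta}
Let $N\ge3$, $0<\al\le\be$ and $\mu=k/(k+1)$. Then
$$\|(\al,\be)\|_N^2\le\big(\al+\mu(\be-\al)\big)^2
+\frac{N-1}{k(k+2)}\,\mu^2(\be-\al)^2.$$
\end{lemma}

\begin{proof}
Let $T$ be a random variable with density $kt^{k-1}$ on $[0,1]$. Then
$\bE T=\mu$ and $\gamma:=\bE[T(1-T)]=k/((k+1)(k+2))<1/4$. We claim that
\begin{equation}\label{icx}
\bE[T(1-T)f(T)]\le\gamma\,\bE f(T)
\end{equation}
for every non-decreasing convex $f$. The function $g(t)=\gamma-t(1-t)$ has
two zeros in $(0,1)$. Let $\ell$ be the affine function that agrees with $f$
at these zeros. Then $g\cdot(f-\ell)\ge0$ and $\ell$ is non-decreasing.
Moreover,
$$\bE g(T)=0,\qquad \bE[Tg(T)]=\frac{\gamma(k-1)}{(k+1)(k+3)}\ge0.$$
Hence $\bE[g(T)f(T)]\ge\bE[g(T)\ell(T)]\ge0$, which is~\eqref{icx}.

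Put $m=\al+\mu(\be-\al)$. For $0\le s\le\be-\al$ let $X=m+s(T-\mu)$, which is
positive, and $\varphi(s)=\bE X^N$. We integrate by parts using
$(t^k(1-t))'=-(k+1)t^{k-1}(t-\mu)$, and then apply~\eqref{icx} and H\"older's
inequality:
\begin{align*}
\varphi'(s)=N\,\bE[(T-\mu)X^{N-1}]
&=\frac{N(N-1)s}{k+1}\,\bE[T(1-T)X^{N-2}]\\
&\le\frac{N(N-1)\gamma s}{k+1}\,\varphi(s)^{1-2/N}.
\end{align*}
Therefore $\varphi(s)^{2/N}\le m^2+(N-1)\gamma s^2/(k+1)$. Since
$\gamma/(k+1)=\mu^2/(k(k+2))$, the choice $s=\be-\al$ proves the lemma.
\end{proof}

We turn to the proof of Theorem~\ref{t-charge}. After a rotation we have
$0\le a\le1$. Fix $\xi\in\Delta(a)$ and put $d=a-\xi$, so that $|\xi|\le a$
and $|d|\le a$. Suppose that
\begin{equation}\label{far}
|\xi-w_j|\ge R>1,\qquad 1\le j\le N.
\end{equation}
Then $a\ge R-1>0$ and $w_j\ne a$ for all $j$. Set
$$\rho=\frac1R,\qquad c=\binom{n-1}{k-1},\qquad q_j=\frac1{a-w_j},$$
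and write $\av{x_j}=N^{-1}\sum_jx_j$ for averages over $j$. Integrating
$((z-a)^kH)'=n(z-a)^{k-1}W$ from $a$ to $z$ we get
\begin{equation}\label{int}
\frac{H(z)}{W(a)}=n\int_0^1t^{k-1}\prod_{j=1}^N
\Big(1-t+t\,\frac{z-w_j}{a-w_j}\Big)\,dt.
\end{equation}
We shall compare $cH(z)/W(a)$ with the polynomial
\begin{equation}\label{S}
S(\ze)=nc\int_0^1t^{k-1}(1-t+t\ze)^N\,dt
=\sum_{i=0}^N\binom{i+k-1}{i}\ze^i.
\end{equation}
The second equality follows from the binomial theorem and the beta integral.
The substitution $v=1-t+t\ze$ also gives
\begin{equation}\label{S2}
(1-\ze)^kS(\ze)=1-nc\int_0^\ze v^N(1-v)^{k-1}\,dv.
\end{equation}

\medskip\noindent
{\em Step 1: large degrees.} Since $\Re(\bar\xi d)\ge0$, we have
$|R^2+\bar\xi d|\ge R^2$. Hence the point
$$b=\frac{d}{R^2+\bar\xi d}$$
satisfies $|b|\le\rho^2$. With $v_j=\xi-w_j$ we have $a-w_j=d+v_j$ and
$1-\bar bw_j=(R^2+\bar dv_j)/(R^2+\xi\bar d)$, while
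$$|R^2+\bar dv_j|^2-R^2|d+v_j|^2=(R^2-|d|^2)(R^2-|v_j|^2)\le0.$$
It follows that
\begin{equation}\label{apol}
|b-w_j|\le|1-\bar bw_j|\le\rho\,|a-w_j|,\qquad 1\le j\le N.
\end{equation}
By \eqref{int}, \eqref{apol} and Theorem~\ref{t-GWS} there is a point $\ze$
with $|\ze|\le\rho$ and $S(\ze)=cH(b)/W(a)$. Lemma~\ref{l-growth}
and~\eqref{apol} give $|S(\ze)|\le c\rho^N(1+\rho^2)/(1-\rho^2)$. Inserting
this in~\eqref{S2} we obtain
\begin{equation}\label{key}
1\le c\rho^N(1+\rho)^k
\left[\frac{1+\rho^2}{1-\rho^2}+\frac{n}{N+1}\cdot\frac{\rho}{1+\rho}\right].
\end{equation}
This holds for every $R>1$ satisfying~\eqref{far}.

For the rest of the proof of Theorem~\ref{t-charge} let $R=R_k$. When $N$ is
increased by one, $c\rho^N$ is multiplied by $\rho(N+k)/(N+1)$, which is at
most $1$ for $N\ge k$. So both $c\rho^N$ and the right-hand side
of~\eqref{key} are non-increasing in $N$ for $N\ge k$. For
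$(k,N)=(2,20)$, $(3,20)$ and $(4,25)$ that right-hand side is less than
$0.83$, $0.98$ and $0.55$, respectively. If $k\ge5$ and
$N=(k+1)^2=(k-1)(k+3)+4$, then $\rho\le3/5$, the bracket in~\eqref{key} is
less than $3$, and $c\le(ek(k+3)/(k-1))^{k-1}$. The right-hand side is then
at most
$$3\cdot\frac85\Big(\frac35\Big)^4
\left[\frac{8e}5\cdot\frac{k(k+3)}{k-1}\Big(\frac35\Big)^{k+3}\right]^{k-1}
<1,$$
because the last bracket decreases with $k$ and is less than $0.74$ for
$k=5$. Thus~\eqref{far} is impossible if
\begin{equation}\label{large}
k\in\{2,3\}\text{ and }N\ge20,\qquad\text{or}\qquad
k\ge4\text{ and }N\ge(k+1)^2.
\end{equation}

\medskip\noindent
{\em Step 2: the case $a=1$.} For any $a$ put
$$\eta_j=\frac{1-|w_j|^2}{|a-w_j|^2},\qquad\eta=\av{\eta_j},\qquad
A=\frac{1-(R-a)^2}{R^2}<1.$$
From $|\xi|\le a$, $|\xi-a/2|\le a/2$ and~\eqref{far} we get $|w_j|\ge R-a$
and $|w_j-a/2|\ge R-a/2$. By the parallelogram law the second inequality
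means that $|w_j|^2+|a-w_j|^2\ge R^2+(R-a)^2$. Writing
$\eps_j=|w_j|^2-(R-a)^2\in[0,1]$ we conclude that
\begin{equation}\label{eta}
0\le\eta_j\le\frac{R^2A-\eps_j}{R^2-\eps_j}\le A.
\end{equation}
If $\eta_j=A$ then $|w_j|=R-a$. In that case~\eqref{far} forces
$|\xi-w_j|=R$ and $|\xi|=a$, and hence $\xi=a$.

Now let $a=1$, so that $A=1/k$. By~\eqref{HW},
$$\sum_j\frac1{1-w_j}=\frac{W'(1)}{W(1)}
=\frac{k+1}k\cdot\frac{H'(1)}{H(1)}=\frac{k+1}k\sum_j\frac1{1-y_j}.$$
Taking real parts gives
$$1+\eta=\frac{k+1}k
\bigg(1+\frac1N\sum_j\frac{1-|y_j|^2}{|1-y_j|^2}\bigg)\ge1+A.$$
By~\eqref{eta} equality must hold. Thus $|y_j|=1$ and $\eta_j=A$ for all $j$,
so $\xi=a$ and $|\xi-w_j|=R$ for all $j$. This proves
Theorem~\ref{t-charge} for $a=1$. From now on $0<a<1$, and we must reach a
contradiction.

\medskip\noindent
{\em Step 3: small degrees.} By~\eqref{mob} we have
$|H(a)|\le a^N|H(1/a)|$. Apply~\eqref{int} to both sides and put
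$B_j=|1-aw_j|/|a-w_j|$. The arithmetic-geometric mean inequality gives
\begin{equation}\label{polar0}
1\le k\int_0^1t^{k-1}\prod_{j=1}^N\big((1-t)a+tB_j\big)\,dt
\le\|(a,\av{B_j})\|_N^N.
\end{equation}
Since $B_j^2=1+(1-a^2)\eta_j$, it follows from~\eqref{polar0}
and~\eqref{eta} that
\begin{equation}\label{polar}
\|(a,B)\|_N\ge1,\qquad\text{where }
B:=\sqrt{1+(1-a^2)\eta}\le a+\frac{1-a^2}R.
\end{equation}
Suppose that $N\le(k+1)^2$. We apply Lemma~\ref{l-beta} with the exponent
$(k+1)^2$, $\al=a$ and $\be=a+(1-a^2)/R$. As $R=2\mu$, we get
$$\|(a,B)\|_N^2\le\Big(a+\frac{1-a^2}2\Big)^2+\Big(\frac{1-a^2}2\Big)^2
=1-\frac{(1-a^2)(1-a)^2}2<1.$$
This contradicts~\eqref{polar}. In view of~\eqref{large}, only the following
cases remain:
\begin{equation}\label{rest}
k=2,\ 10\le N\le19,\qquad\text{and}\qquad k=3,\ 17\le N\le19.
\end{equation}
We assume~\eqref{rest} in Steps 4--6.

\medskip\noindent
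{\em Step 4: a lower bound for $\eta$.} We claim that
\begin{equation}\label{eta-low}
\eta>0.28\ \text{ if }k=2,\qquad\eta>1/6\ \text{ if }k=3.
\end{equation}
By~\eqref{polar} we have $\|(a,B)\|_{19}\ge1$ and
$B\le\min\{1+(1-a^2)\eta/2,\ R/4+1/R\}$.

Let $k=2$ and suppose that $\eta\le0.28$. Then $B\le13/12$ and
$B\le1+0.14(1-a^2)$. The tangents to this parabola at $a=0.7$ and $a=1$ meet
at $(0.85,1.042)$, and the first tangent has height less than $13/12$ at
$a=0.64$. Hence $(a,B)$ is bounded coordinatewise by a point, other than
$(1,1)$, of the polygonal line with vertices
$$(0.64,\,13/12),\qquad(0.85,\,1.042),\qquad(1,1).$$
For $k=2$ one has
$$\|(\al,\be)\|_{19}^{19}
=\frac{\be^{20}(20\be-21\al)+\al^{21}}{210(\be-\al)^2}.$$
This is less than $0.99$ at the first vertex and less than $0.89$ at the
second. By convexity of the norm, $\|(a,B)\|_{19}<1$, a contradiction.

Let $k=3$ and suppose that $\eta\le1/6$. Then
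$B\le\min\{1+(1-a)/6,\,25/24\}$, and the same argument applies to the segment
from $(3/4,25/24)$ to $(1,1)$. Indeed, using $1-x\le e^{-x}$ we find
$$\Big\|\Big(\frac34,\frac{25}{24}\Big)\Big\|_{19}^{19}
=3\Big(\frac{25}{24}\Big)^{19}\int_0^1(1-x)^2(1-0.28x)^{19}\,dx
\le\frac{3\cdot2.18}{7.32}<1.$$
This proves~\eqref{eta-low}.

\medskip\noindent
{\em Step 5: an upper bound at a barycenter.} We now choose a new point $b$.
Put
$$M=\av{|q_j|^2},\qquad b=\frac{\av{|q_j|^2w_j}}M\in\cD,\qquad
x_j=(a-b)q_j=1-\frac{b-w_j}{a-w_j}.$$
Then $a-b=\av{\bar q_j}/M$. With $\chi=|\av{q_j}|^2/M\in[0,1]$ and
$\om=1-\chi$ we therefore have
\begin{equation}\label{mom}
\av{x_j}=\av{|x_j|^2}=\chi,\qquad\av{|1-x_j|^2}=\om,\qquad
\av{|x_j-\chi|^2}=\chi\om.
\end{equation}
By~\eqref{far} and $\Re(\bar d\xi)\ge0$,
$$|a-w_j|^2=|d+\xi-w_j|^2\ge R^2+|d|^2-2\Re(\bar dw_j).$$
Multiplying by $|q_j|^2$ and averaging we get
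\begin{equation}\label{M}
1\ge M\big(R^2+|d|^2-2\Re(\bar db)\big)\ge M(R^2-|b|^2).
\end{equation}
Consequently
\begin{equation}\label{om-eta}
\om+\eta=\big\langle|q_j|^2(|b-w_j|^2+1-|w_j|^2)\big\rangle=M(1-|b|^2)
\le\frac{1-|b|^2}{R^2-|b|^2}\le\rho^2.
\end{equation}
Here $\rho^2=9/16$ if $k=2$ and $\rho^2=4/9$ if $k=3$. In both
cases~\eqref{eta-low} yields
\begin{equation}\label{om}
0\le\om<2/7.
\end{equation}

By~\eqref{mob},
$\av{|1-\bar bw_j|^2|q_j|^2}=\om+(1-|b|^2)\eta\le\om+\eta$.
By~\eqref{mob} and~\eqref{M},
$|1-\bar ba|^2\ge|a-b|^2=\chi/M\ge\chi(R^2-|b|^2)$. Hence
Lemma~\ref{l-growth}, the arithmetic-geometric mean inequality
and~\eqref{om-eta} give
$$\left|\frac{H(b)}{W(a)}\right|\le\frac{\rho^{N+1}}{\sqrt\chi}\cdot
\frac{(1+|b|)(1-|b|^2)^{N/2}}{(1-\rho^2|b|^2)^{(N+1)/2}}.$$
We have $(1-|b|^2)^{\rho^2}\le1-\rho^2|b|^2$ by Bernoulli's inequality, and
$\rho^2(N+1)\le N-2$. So the last fraction is at most
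$(1+|b|)(1-|b|^2)\le32/27$. Since $c\rho^N$ is non-increasing in $N$, it
suffices to evaluate at $N=10$ and $N=17$ to obtain
\begin{equation}\label{upper}
c\left|\frac{H(b)}{W(a)}\right|\le\frac{32}{27}\sqrt{\frac75}\,c\rho^{N+1}<
\begin{cases}0.66,&k=2,\\0.17,&k=3.\end{cases}
\end{equation}

\medskip\noindent
{\em Step 6: a lower bound at the same point.} For $t,\theta\in[0,1]$ put
$$f_j=1-t\chi-t\theta(x_j-\chi),\qquad F_\theta=\prod_jf_j,\qquad
u_\theta=(1-t\chi)^2+\theta^2t^2\chi\om.$$
By~\eqref{mom}, $\av{|f_j|^2}=u_\theta$. By~\eqref{int} and~\eqref{S},
$$nc\int_0^1t^{k-1}F_1\,dt=\frac{cH(b)}{W(a)},\qquad
nc\int_0^1t^{k-1}F_0\,dt=S(\om).$$
Since $\av{x_j}=\chi$ and $f_j-f_i=t\theta(x_i-x_j)$, we have
$$\partial_\theta F_\theta=-t\sum_j(x_j-\chi)\prod_{l\ne j}f_l
=-\frac{\theta t^2}N\sum_{i<j}(x_i-x_j)^2\prod_{l\ne i,j}f_l.$$
Now $\sum_{i<j}|x_i-x_j|^2=N^2\chi\om$, and for $N\le19$
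$$\prod_{l\ne i,j}|f_l|\le\Big(\frac{Nu_\theta}{N-2}\Big)^{N/2-1}
\le2.6\,u_\theta^{N/2-1}.$$
Thus $|\partial_\theta F_\theta|\le2.6\,\partial_\theta(u_\theta^{N/2})$, and
integration gives
\begin{equation}\label{lower}
c\left|\frac{H(b)}{W(a)}\right|\ge S(\om)-2.6\,E(\om),
\end{equation}
where
\begin{align*}
E(\om)&=nc\int_0^1t^{k-1}u_1^{N/2}\,dt-S(\om)\\
&=\om(1-\om)\,Nnc\int_0^1\!\!\int_0^1\theta\,t^{k+1}u_\theta^{N/2-1}
\,d\theta\,dt.
\end{align*}
For fixed $t$ and $\theta$, the quantity $u_\theta$ is non-decreasing in
$\om\in[0,1/2]$. So~\eqref{om} implies
\begin{equation}\label{E}
E(\om)\le4.9\,E(2/7)\,\om(1-\om).
\end{equation}

To estimate $E(2/7)$, note that for $\om=2/7$ the function $u_1$ becomes
$u=\frac27+\frac57(1-t)^2$. For integers $m\ge0$ and $l\ge1$ define
$$U_{m,l}=\frac{(m+l)!}{m!\,(l-1)!}\int_0^1t^{l-1}u^{m/2}\,dt,
\qquad U_{m,0}=1.$$
Then $E(2/7)=U_{N,k}-S(2/7)$. Integrating the derivative of
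$t^{l-1}(1-t)u^{m/2}$ over $[0,1]$ we find
$$U_{m,l}=U_{m,l-1}+\frac27\cdot\frac{m+l-1}{m-1}\,U_{m-2,l},
\qquad m\ge2,\ l\ge1.$$
Also $U_{0,l}=1$, and $U_{1,l}\le l+1$ because $u\le1$. Running the
recurrence and rounding upwards at each step gives the following upper bounds
for $U_{m,l}$.

\begin{center}\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|cccccccccc}
$m$&0&1&2&3&4&5&6&7&8&9\\\hline
$l=1$&1&2&1.572&1.858&1.599&1.664&1.549&1.555&1.506&1.500\\
$l=2$&1&3&2.430&3.573&2.757&3.196&2.652&2.773&2.481&2.491\\
$l=3$&1&4&3.573&6.431&4.799&6.412&4.846&5.521&4.459&4.660\\[6pt]
$m$&10&11&12&13&14&15&16&17&18&19\\\hline
$l=1$&1.479&1.472&1.461&1.456&1.450&1.446&1.442&1.439&1.437&1.434\\
$l=2$&2.346&2.327&2.254&2.232&2.194&2.175&2.153&2.139&2.125&2.114\\
$l=3$&4.045&4.058&3.725&3.682&3.504&3.453&3.355&3.311&3.253&3.218
\end{tabular}
\end{center}

\noindent
The terms with $i\le6$ in~\eqref{S} show that $S(2/7)>1.95$ for $k=2$ and
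$S(2/7)>2.72$ for $k=3$. In the cases~\eqref{rest} we thus have $E(2/7)<0.4$
for $k=2$ and $E(2/7)<0.6$ for $k=3$. We insert these bounds in~\eqref{E}
and~\eqref{lower} and keep only the first three terms of $S(\om)$. For $k=2$
this gives
$$c\left|\frac{H(b)}{W(a)}\right|\ge1+2\om+3\om^2-5.1\,\om(1-\om)
=1-3.1\,\om+8.1\,\om^2>0.7,$$
and for $k=3$ it gives
$$c\left|\frac{H(b)}{W(a)}\right|\ge1+3\om+6\om^2-7.7\,\om(1-\om)
=1-4.7\,\om+13.7\,\om^2>0.5.$$
Both estimates contradict~\eqref{upper}. Theorem~\ref{t-charge} is proved.
\qed

\begin{proof}[Proof of Theorem~\ref{t-main}]
Let $\xi\in\co\calZ(P)$. The maximum of $\Re(\bar\xi z)$ over this convex
hull is attained at a zero $a$ of $P$, and then $\xi\in\Delta(a)$. Write
$P=(z-a)G$ and let $H$ be the monic multiple of $G^{(k-1)}$. It has degree
$N=n-k$, and its zeros lie in $\cD$ by Remark~\ref{r-GL}. By~\eqref{lame},
$P^{(k)}$ is a constant multiple of the polynomial $W$ in~\eqref{HW}. So the
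inequality follows from Theorem~\ref{t-charge}.

Suppose that equality holds. Then $\xi=a$, $|a|=1$, and all zeros of
$G^{(k-1)}$ lie on the unit circle. By Remark~\ref{r-GL}, such a zero of
multiplicity $m$ is a zero of $G$ of multiplicity $m+k-1$. If there are $\nu$
distinct ones, then $N+\nu(k-1)\le\deg G=N+k-1$. Hence $\nu=1$ and $G$ is a
multiple of $(z-y)^{n-1}$ with $|y|=1$. Then $W$ vanishes at $(ky+Na)/n$,
whose distance from $a$ is $k|a-y|/n$. This is less than $R_k$ unless $n=k+1$
and $y=-a$. The converse is the example in \S\ref{s1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-deg}]
Let $\deg P=n$, $\calZ(P)\subset\cD$, $\xi\in\co\calZ(P)$ and
$R=\dist(\xi,\calZ(P^{(k)}))$. We must show that
$R^N\le2^{k+1}\binom nk$. If $N<k$ this follows from $R\le2$. If $R\le n/N$
it follows from $(n/N)^N\le\binom nN$. In the remaining case we
use~\eqref{key}, which applies by the reduction just made. We have
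$$\frac{1+\rho^2}{1-\rho^2}\le\frac1{1-\rho}\le\frac nk,\qquad
\frac n{N+1}\le\frac nk,$$
so that $R^N\le2^{k+1}cn/k=2^{k+1}\binom nk$.

For the lower bound choose $\eps\in(0,1)$ with $4\eps/(1+\eps)^2=(k-1)/n$.
Then $\eps\ge(k-1)/(4n)$. Consider
$$P_\lambda(z)=(z+\eps)^n-\lambda(1+\eps)^n\Big(\frac{1+z}2\Big)^{k-1},
\qquad0\le\lambda\le1.$$
If $|z|=1$ and $x=|1-z|^2/4$, then Bernoulli's inequality gives
$$\Big|\frac{1+z}2\Big|^{2(k-1)}=(1-x)^{k-1}
\le\Big(1-\frac{k-1}n\,x\Big)^n=\Big|\frac{z+\eps}{1+\eps}\Big|^{2n}.$$
By Rouch\'e's theorem $\calZ(P_\lambda)\subset\cD$ for $\lambda<1$, and by
continuity also for $\lambda=1$. Now $P_1(1)=0$, and the only zero of
$P_1^{(k)}$ is $-\eps$. Therefore $r_0(n,k)\ge1+\eps$.
\end{proof}

\section{Further Results and Related Problems}\label{s4}

\subsection*{1.}

For $\xi=a$ and $N\le(k+1)^2$ our argument gives an averaged inequality. In
the notation of \S\ref{ss32},
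\begin{equation}\label{harm}
\frac1N\sum_{j=1}^N\frac1{|a-w_j|}\ge\frac{k+1}{2k}.
\end{equation}
To see this, take $0\le a\le1$. The claim is trivial if $a=0$ or $W(a)=0$,
and for $a=1$ it follows from the formula for $W'(1)/W(1)$ in Step 2. For
$0<a<1$, note that~\eqref{polar0} does not depend on~\eqref{far} and that
$B_j=|a+(1-a^2)q_j|\le a+(1-a^2)|q_j|$. If~\eqref{harm} failed we would have
$\av{B_j}\le a+(1-a^2)/R_k$, which Step 3 shows to be impossible.
Inequalities of this type for the first derivative are the subject
of~\cite{Z1}.

\begin{problem}
Does~\eqref{harm} hold for all $N$ when $k\ge2$?
\end{problem}

\subsection*{2.}

For $2\le k\le n/2$, Theorem~\ref{t-deg} determines the order of magnitude of
$r(n,k)-1$ up to a factor $\log(n/k)$. The proof of the upper bound uses only
that $G^{(k-1)}$ has its zeros in $\cD$, which is much weaker than the same
property for $G$.

\begin{problem}
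Is there an absolute constant $C$ such that $r(n,k)\le1+C(k-1)/n$? Find the
limit of $r(n,k)$, if it exists, as $n\to\infty$ with $k/n\to t\in(0,1)$.
\end{problem}

\subsection*{3.}

Borcea's variance conjectures~\cite{KPPSS} replace the radius of a disk
containing the zeros $z_1,\ldots,z_n$ of $P$ by
$$\sigma_p(P)=\min_{v\in\bC}\Big(\frac1n\sum_{i=1}^n|z_i-v|^p\Big)^{1/p},
\qquad1\le p\le\infty.$$
Theorem~\ref{t-B} and~\eqref{lame} bound the corresponding moments of the
zeros of $P^{(k)}$, so the reduction to one heavy charge remains available.

\begin{problem}
For $k\ge2$ and $1\le p<\infty$ find the least constant $C(k,p)$ such that
$\delta\big(\calZ(P),\calZ(P^{(k)})\big)\le C(k,p)\,\sigma_p(P)$ whenever
$\deg P>k$. By Theorem~\ref{t-main}, $C(k,\infty)=2k/(k+1)$.
\end{problem}

\end{document}
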